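\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Convergence of the optimized predictions and vanishing of the
renormalization scheme ambiguity in the QCD corrections to the
semileptonic tau decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The contour-improved QCD correction to the semileptonic width of the tau
lepton is studied at large order $N$, as a function of all $N-1$ parameters
of the renormalization scheme. It is shown to have a stationary point in the
renormalization scale, located by the kinematics of the decay and the two
universal coefficients of the $\beta$ function. The predictions at this point
converge to a scheme independent limit, the Borel integral cut off at the
first infrared renormalon. Their variation over a fixed range of scales, and
over $\beta$ functions with factorially growing coefficients, falls like
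$N^{-3/2}$, against $N^{-1}$ for the fixed-order expansion. The constants are
found explicitly. The only assumption is a weak form of the standard
renormalon structure, which is known to hold in the large-$\beta_0$ limit.
\end{abstract}

\newpage

A truncated perturbative prediction changes with the renormalization scheme
(RS), and the size of the change is commonly used to judge its reliability.
R\c{a}czka and Szymacha \cite{RS} made such an analysis for the QCD
correction $\delta_\tau$ to the ratio
\begin{equation}
R_\tau=\frac{\Gamma(\tau\to\nu_\tau+\mbox{hadrons})}
{\Gamma(\tau\to\nu_\tau e^-\bar\nu_e)} .
\end{equation}
They worked in the next-next-to-leading order and varied both scheme
parameters over the region proposed in \cite{Rac}. They found numerically
that the contour-improved approximant \cite{CI} is much more stable than the
fixed-order one, and they chose a preferred scheme by the Principle of
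Minimal Sensitivity (PMS) \cite{PMS}.

Since then one more order has been computed \cite{BCK}, and further
numerical scheme variations have been made \cite{scans}. It has also become
clear that stability at low orders can mislead. In a fixed scheme the
contour-improved series diverges, and the infrared renormalons keep it
systematically apart from the fixed-order series \cite{BJ,HR,GHM}. Known
remedies change the approximant, for example by subtracting a renormalon
\cite{RF} or by mapping the Borel plane \cite{CF}.

Stevenson \cite{Stev} proposed that optimization alone could induce
convergence, because the optimal coupling decreases with the order. The
sharpest result known to us is due to Van Acoleyen and Verschelde \cite{VAV};
see also \cite{BZ,ALP}. For one-loop running they showed that a scale growing
exponentially with the order turns the series into a cut-off Borel integral.
They also found that for the Adler function, with its infrared renormalons,
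the PMS extremum does {\em not} give a convergent sequence. The case of the
true QCD $\beta$ function was left open there.

In this note we show that for the contour-improved $\delta_\tau$ the PMS
choice of scale does give a convergent sequence, with multiloop running. We
obtain the optimal scale in closed form. We then find the asymptotic RS
ambiguity around it, with all scheme parameters varied, and show that it
vanishes faster than the ambiguity of the fixed-order expansion.

Let us first fix the notation. Quark masses are neglected. We use the coupling
$x=\beta_0\alpha_s/\pi$, with $\beta_0=9/4$. At order $N$ it obeys
\begin{equation}
\mu^2\frac{dx}{d\mu^2}=-x^2B(x),\qquad
B(x)=1+cx+\sum_{n=2}^{N-1}c_nx^n .
\end{equation}
For three flavors $c=64/81$, but we only need $c\ge0$. With
$t=\ln(Q^2/\Lambda^2)$ and $\Lambda=\Lambda_{\overline{MS}}$, the integrated
equation reads
\begin{equation}
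t+\lambda=\Phi(x)\equiv\frac1x+c\ln x+\psi(x),\qquad
\Phi'=-\frac1{x^2B},\qquad\psi(0)=0 .
\label{Phi}
\end{equation}
The scheme is labelled by $\lambda,c_2,\dots,c_{N-1}$. A shift of $\lambda$
is a shift of $\ln\mu^2$. In terms of the parameter $r_1$ of \cite{RS}, where
$N=3$, one has $\lambda=(r_1-r_1^{\overline{MS}})/\beta_0$.

We fix constants $K$ and $A$, and call a $\beta$ function {\em admissible} if
\begin{equation}
|c_n|\le KA^n n!\quad(2\le n\le N-1),\qquad 0<A<e/2 .
\label{adm}
\end{equation}
This is a wide class. Extended to higher orders, the condition of
\cite{RS,Rac} implies $|c_n|\le l|\rho_n|$, where the $\rho_n$ are the RS
invariants and $l$ is a constant. If the invariants grow at the rate $n!$ set
by the first ultraviolet renormalon, up to a power of $n$, then all these
$\beta$ functions satisfy (\ref{adm}) with any $1<A<e/2$ and a suitable $K$.

Let us now turn to the tau decay. Write the QCD correction to the Adler
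function as the formal series $D(x)=\sum_{n\ge1}d_nx^n$, and put
$L=\ln(m_\tau^2/\Lambda^2)$. Let $x_\theta$ be the solution of (\ref{Phi})
at $t=L+i\theta$, continued from the real value $x=x_0$. The contour-improved
approximant is
\begin{equation}
\delta_N=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,W(\theta)
\sum_{n=1}^Nd_nx_\theta^n,\qquad
W=1+2e^{i\theta}-2e^{3i\theta}-e^{4i\theta}.
\label{CI}
\end{equation}
The fixed-order approximant $\tilde\delta_N$ is obtained by expanding
(\ref{CI}) in $x$ through $x^N$. The weight $W$ enters through the entire
function
\begin{equation}
F(u)=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,W(\theta)e^{-iu\theta}
=\frac{12\sin\pi u}{\pi u(1-u)(3-u)(4-u)} .
\end{equation}
It is positive on $[0,2)$ and odd about $u=2$, with
\begin{equation}
F(2)=F''(2)=0,\qquad F'(2)=-3 .
\label{F2}
\end{equation}

To describe high orders we use the RS invariant Borel transform
\cite{Grun,BO}. It is the power series $g(u)=\sum g_mu^m$ such that, term by
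term for $t\to\infty$,
\begin{equation}
D\sim\int_0^1du\,e^{-ut}u^{cu}g(u).
\label{Borel}
\end{equation}
The upper limit does not affect the asymptotic series. If we insert
(\ref{Phi}) and put $u=xv$, the terms with $\ln x$ cancel, and we get
\begin{equation}
d_{m+1}=\int_0^\infty dv\,e^{-v}\,[z^m]
\Big\{e^{zv(\lambda+c\ln v-\psi(z))}g(zv)\Big\},
\label{dn}
\end{equation}
where $[z^m]$ extracts a Taylor coefficient. The right side is $m!\,g_m$ plus
terms containing $g_0,\dots,g_{m-1}$. Hence the series in any one scheme
determines $g$ uniquely. Since (\ref{Borel}) makes no reference to the
scheme, the same $g$ gives the coefficients in all schemes. Putting
$t=L+i\theta$ in (\ref{Borel}) and integrating over $\theta$, we see that the
fixed-order coefficients are given by (\ref{dn}) with $g$ replaced by $Fg$.

We make one assumption.

\medskip\noindent
{\bf (H)} {\em The function $(2-u)g(u)$ is analytic and bounded in the region
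$|u|<2$, ${\rm Re}\,u>-9/10$, and it tends to a limit $R\ne0$ as $u\to2$ in
this region.}
\medskip

\noindent
This is part of the standard renormalon picture \cite{Ben}. The ultraviolet
singularities lie at $u\le-1$, and the gluon condensate gives a singularity at
$u=2$ whose leading term in the invariant transform is a simple pole
\cite{BO}. Weaker branch points at $u=2$ are allowed, and nothing is assumed
outside the stated region. In full QCD (H) has not been proved. In the
large-$\beta_0$ limit, where $c=0$, it follows from the exact result
\cite{largeb}
\begin{equation}
g(u)=\frac{128}{27}\,\frac{e^{5u/3}}{2-u}
\sum_{k=2}^\infty\frac{(-1)^kk}{[k^2-(1-u)^2]^2},
\qquad R=\frac89\,e^{10/3}.
\label{lb}
\end{equation}
In that case $g>0$ on $[0,2)$, because the terms of the sum alternate and
decrease.

To state the results we introduce
\begin{equation}
f(u)=e^{-uL}u^{cu}g(u),\qquad
Z=\lim_{u\to2}(2-u)f(u)=4^cR\,\frac{\Lambda^4}{m_\tau^4},
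\end{equation}
\begin{equation}
\delta_*=\int_0^2du\,F(u)f(u),
\label{star}
\end{equation}
\begin{equation}
y_N=\frac{N+1}2+c,\qquad\lambda_N=y_N-c\ln y_N-L .
\label{yN}
\end{equation}
The integral (\ref{star}) is finite by (\ref{F2}), and it is RS independent.
We fix $T>0$ and define the ambiguity $\Delta_N$ as the difference between the
largest and the smallest value of $\delta_N$, taken over
$|\lambda-\lambda_N|\le T$ and over all admissible $\beta$ functions. The
same definition with $\tilde\delta_N$ gives $\tilde\Delta_N$. Under (H) the
following statements hold for $N\to\infty$ at any fixed $m_\tau/\Lambda$,
uniformly over the admissible $\beta$ functions.

\medskip\noindent
{\bf (A)} {\em The approximant $\delta_N$ has a stationary point in $\lambda$
at $\lambda=\lambda_N+O(1/N)$, where $1/x=y_N+O(1/N)$. If $g>0$ on $[0,2)$,
the first stationary point met when the scale is lowered from infinity is of
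this form.}

\medskip\noindent
{\bf (B)} {\em The prediction at any such point satisfies}
\begin{equation}
\delta_N^{\rm opt}=\delta_*-3\sqrt{2\pi}\,Z\,N^{-1/2}+o(N^{-1/2}).
\label{B1}
\end{equation}
{\em For two admissible $\beta$ functions, with coefficients $c_n$ and $c_n'$,}
\begin{equation}
\delta_N^{\rm opt}-\delta_N^{{\rm opt}\,\prime}
=-12\sqrt{2\pi}\,Z\,(c_2-c_2')\,N^{-5/2}+o(N^{-5/2}).
\label{B2}
\end{equation}

\noindent
{\bf (C)} {\em The RS ambiguity is}
\begin{equation}
\Delta_N=6\sqrt{2\pi}\,|Z|\,T^2N^{-3/2}\,[1+o(1)].
\label{C}
\end{equation}

\noindent
{\bf (D)} {\em On the same set of schemes
$\tilde\delta_N=\delta_*+o(N^{-1/2})$, and}
\begin{equation}
\tilde\Delta_N=\frac{24|Z|T}{N}\,[1+o(1)],\qquad
\frac{\Delta_N}{\tilde\Delta_N}=T\sqrt{\frac{\pi}{8N}}\;[1+o(1)].
\label{D}
\end{equation}

Equations (\ref{B1}) and (\ref{C}) are the main result of this note. The
mechanism is simplest for one-loop running. There the scale derivative of
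$\delta_N$ is proportional to $d_N$ times the contour integral of
$x_\theta^{N+1}$. That integral behaves like $x^{N+1}F(Nx)$, so it vanishes
near $Nx=2$ whatever the coefficients are. This is also where the first
infrared renormalon starts to spoil the convergence. The proof therefore needs
estimates that remain valid across the transition.

We begin the derivation by fixing the range of couplings. Put
\begin{equation}
u=Nx=2\Big(1+\frac{\xi}{\sqrt N}\Big),\qquad
\epsilon=\max(2-u,\,N^{-1/2}),
\end{equation}
and consider $u>0$, $\xi\le M$, with $M\ge1$ arbitrary but fixed. We call
$|\xi|\le M$ the window. All estimates below are uniform in this range and in
the admissible $\beta$ function. For $u\le2-N^{-1/2}$ their constants do not
depend on $M$.

Choose $\varrho$ with $2<\varrho<e/A$. For $k\le N$, Stirling's formula gives
$k!\,(A\varrho/N)^k=O(\sqrt{k+1}\,(A\varrho/e)^k)$. Hence
$\sum_{n\ge3}|c_nz^{n-3}|$ is bounded in the disc $|z|\le\varrho/N$, and in
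this disc
\begin{equation}
B(z)=1+cz+c_2z^2+O(z^3),\qquad\psi(z)=O(z).
\label{disc}
\end{equation}
Fix $q$ with $2/\varrho<q<1$, so that $x\le q\varrho/N$ for large $N$. If a
function $\sum\chi_kz^k$ is analytic and $O(z^j)$ in the disc, Cauchy's
inequality gives
\begin{equation}
\chi_kx^k=O(x^jq^k).
\label{Cauchy}
\end{equation}

Next we need the exact response of $\delta_N$ to a change of scheme, which we
obtain as in \cite{PMS}. Let a dot denote the derivative along a path in the
space of schemes. From (\ref{Phi}),
\begin{equation}
\dot x_\theta=x_\theta^2\chi(x_\theta),\qquad
\chi(z)=B(z)\Big[-\dot\lambda+\int_0^z\frac{\dot B(w)\,dw}{w^2B(w)^2}\Big]
=\sum_{k\ge0}\chi_kz^k .
\label{chi}
\end{equation}
RS invariance of the full series means $\dot D+z^2\chi D'=0$. For the
truncated series $D_N$, the total derivative of $D_N(x_\theta)$ therefore
consists of the terms of $z^2\chi D_N'$ of degree higher than $N$, evaluated
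at $z=x_\theta$. Defining
\begin{equation}
J_n=d_nx^{n-1},\qquad
h_n=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta\,W(\theta)\,(x_\theta/x)^n ,
\end{equation}
we obtain
\begin{equation}
\dot\delta_N=x^2\sum_{k\ge0}\chi_kx^k
\sum_{n=\max(1,N-k)}^{N}nJ_n\,h_{n+k+1}.
\label{var}
\end{equation}

The factors $h_n$ are easy to estimate. Integrating
$d(1/x_\theta)/d\theta=iB(x_\theta)$ with the help of (\ref{disc}), we find
that $x_\theta$ stays in the disc and that
\begin{equation}
\ln(x_\theta/x)=-i\theta x(1+cx)-\tfrac12\theta^2x^2+O(x^3).
\label{xtheta}
\end{equation}
For $n\le2N$ and $s=nx$ this gives
\begin{equation}
h_n=F(s)+sx\big[cF'(s)+\tfrac12F''(s)\big]+O(x^2).
\label{h1}
\end{equation}
For every $k\ge0$ and $N+1\le n\le N+1+k$, it also gives
\begin{equation}
h_n=F(u)+O\big((k+1)x\,e^{O(kx^2)}\big).
\label{h2}
\end{equation}
In (\ref{var}) this growth with $k$ is absorbed by the factor $q^k$ of
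(\ref{Cauchy}).

The factors $J_n$ are estimated in the Appendix, with the results
\begin{align}
J_n&=O(1/\epsilon)&&(1\le n\le N),\label{J1}\\
J_N&=f(u)+O(N^{-1}\epsilon^{-3})&&(u\le2-N^{-1/2}),\label{J2}\\
J_N&=\tfrac12Z\sqrt N\,[I(\xi)+o(1)]&&(|\xi|\le M),\label{J3}
\end{align}
where
\begin{equation}
I(\xi)=\int_0^\infty d\zeta\,e^{\xi\zeta-\zeta^2/2},\qquad
I'=1+\xi I,\qquad I(0)=\sqrt{\pi/2}.
\label{I}
\end{equation}

For a change of scale $\chi=-B$. We separate the term $k=0$ in (\ref{var}) and
bound the others by (\ref{Cauchy}), (\ref{h2}) and (\ref{J1}):
\begin{equation}
\frac{\partial\delta_N}{\partial\lambda}=-Nx^2\,[J_Nh_{N+1}+E],\qquad
E=O\Big(\frac{|2-u|+1/N}{N\epsilon}\Big).
\label{slope}
\end{equation}
Consider the window, and put $\eta=1/x-y_N$. For $s=(N+1)x$ we have
$s-2=-2x(\eta+c)$ and $(s-2)^2=O(1/N)$. Thus (\ref{F2}) and (\ref{h1}) give
\begin{equation}
h_{N+1}=6x\eta+O\big((1+|\eta|)N^{-2}\big).
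\label{hzero}
\end{equation}
By (\ref{J3}), $J_N$ has the sign of $Z$ and is of exact order $\sqrt N$.
Hence $E/J_N=O((1+|\eta|)N^{-2})$ as well, and
\begin{equation}
\frac{\partial\delta_N}{\partial\lambda}
=-6Nx^3J_N\Big[\eta+O\Big(\frac{1+|\eta|}{N}\Big)\Big].
\label{slope2}
\end{equation}
The derivative changes sign, and all its zeros in the window have
$\eta=O(1/N)$. By (\ref{Phi}), $\lambda-\lambda_N=\eta+O((1+|\eta|)/N)$. This
proves the first part of (A).

For $|\lambda-\lambda_N|\le T$ we have $\xi\to0$ and $Nx\to2$, so that
\begin{equation}
6Nx^3J_N=12\sqrt{2\pi}\,Z\,N^{-3/2}[1+o(1)].
\label{curv}
\end{equation}
Integration of (\ref{slope2}) gives
\begin{equation}
\delta_N(\lambda)-\delta_N(\lambda_N)
=-6\sqrt{2\pi}\,Z\,(\lambda-\lambda_N)^2N^{-3/2}+o(N^{-3/2}).
\label{parab}
\end{equation}
It also gives $\delta_N^{\rm opt}=\delta_N(\lambda_N)+O(N^{-7/2})$.

Now keep $\lambda=\lambda_N$ and join two admissible $\beta$ functions by a
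straight segment. All points of the segment are admissible, and
$\eta=O(1/N)$ along it. Equation (\ref{chi}) gives
$\chi=\dot c_2z+O(z^2)$ in the disc. By (\ref{Cauchy}), (\ref{h2}) and
(\ref{J1}), the terms with $k\ge2$ in (\ref{var}) sum to $O(N^{-7/2})$. The
term $k=1$ is
\begin{equation}
\dot c_2\,x^3\big[(N-1)J_{N-1}h_{N+1}+NJ_Nh_{N+2}\big].
\end{equation}
Here $h_{N+1}=O(N^{-2})$ by (\ref{hzero}). The same calculation with
$y_{N+1}=y_N+\frac12$ gives $h_{N+2}=-3x+O(N^{-2})$. Therefore
\begin{equation}
\dot\delta_N=-3\dot c_2Nx^4J_N+O(N^{-7/2}),
\label{c2}
\end{equation}
and (\ref{B2}) follows from (\ref{curv}). The entire dependence on the
$\beta$ function at $\lambda_N$ is thus $O(N^{-5/2})$. Together with
(\ref{parab}) this proves (C).

To find the value of $\delta_N$ we integrate its derivative from infinite
scale. There is no constant of integration, since
$\delta_N=x\sum_{n\le N}J_nh_n=O(u)$ for $u\to0$. From (\ref{Phi}) and
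(\ref{slope}), $\partial\delta_N/\partial u=(J_Nh_{N+1}+E)/B(x)$ with
$E=O(1/N)$. Using $F(u)=O(\epsilon)$, (\ref{h2}), (\ref{J2}) and (\ref{J3}),
we get
\begin{equation}
\frac{\partial\delta_N}{\partial u}=
\begin{cases}
F(u)f(u)+O(N^{-1}\epsilon^{-2}),&u\le2-N^{-1/2},\\[2pt]
-3Z\,\xi I(\xi)+o(1),&|\xi|\le M .
\end{cases}
\label{du}
\end{equation}
Take $M'\ge M$. The first line, integrated up to $\xi=-M'$, gives
$\delta_*+N^{-1/2}[-6ZM'+O(1/M')+o(1)]$. On the remaining interval we use the
second line, with $M'$ in place of $M$, and the identity
$-\xi I=(\xi-I)'$. The sum is
\begin{equation}
\sqrt N(\delta_N-\delta_*)=6Z\,[\xi-I(\xi)+I(-M')]+O(1/M')+o(1).
\end{equation}
Since $0<I(-M')<1/M'$, we may let first $N$ and then $M'$ tend to infinity.
Throughout the window this yields
\begin{equation}
\delta_N=\delta_*+\frac{6Z}{\sqrt N}\,[\xi-I(\xi)]+o(N^{-1/2}),
\label{profile}
\end{equation}
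and $\xi\to0$ gives (\ref{B1}).

If $g>0$ on $[0,2)$, then $Ff$ has a positive lower bound there. For $M$ large
enough, the first line of (\ref{du}) then excludes stationary points with
$\xi<-M$. This completes the proof of (A).

For the fixed-order approximant, (\ref{var}) holds with $h_n=1$ and with
factors $\tilde J_n$ built from the bounded function $Fg$. The Appendix shows
that $\tilde J_n=O(1)$, that $\tilde J_N=Ff+O(N^{-1}\epsilon^{-2})$ for
$u\le2-N^{-1/2}$, and that $\tilde J_N=3Z+o(1)$ in the window. Now
$\partial\tilde\delta_N/\partial u=\tilde J_N+O(1/N)$, and the same
integration gives
\begin{equation}
\tilde\delta_N=\delta_*+\frac{6Z\xi}{\sqrt N}+o(N^{-1/2}).
\end{equation}
In the window $\partial\tilde\delta_N/\partial\lambda=-(12Z/N)[1+o(1)]$,
while (\ref{var}) and (\ref{Cauchy}) bound the dependence on the $\beta$
function by $O(N^{-2})$. This proves (D).

Let us compare these results with earlier work. The gain in stability that
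was seen numerically at $N=3$ in \cite{RS} has an all-order counterpart in
the ratio (\ref{D}), which depends neither on $\Lambda$ nor on the renormalon
residue. To reach it one has to give up part of the criterion of
\cite{RS,Rac}. We restrict the $\beta$ function but not the coefficients
$d_n$, and the optimal $r_1$ grows like $9N/8$. Also, only the scale is exactly
optimized. By (\ref{c2}) the derivative with respect to $c_2$ is not zero,
although it falls like $N^{-5/2}$.

The cut-off Borel integral is the limit found in \cite{VAV}, and our Appendix
extends the double saddle point method of that paper. The asymptotic formula
of \cite{VAV} is restricted to one-loop running and, as its authors point
out, fails within $O(N^{-1/2})$ of the renormalon. The stationary point (A)
lies inside that region, and it exists only because the approximant is
contour-improved. For a fixed cutoff $u<2$, as used in \cite{VAV},
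Eq.~(\ref{slope}) gives the slope $-u^2F(u)f(u)/N$ to leading order. The
ambiguity is then generically larger than (\ref{C}) by a factor of order
$\sqrt N$.

It was remarked in \cite{Rac} that no theorem places the true result inside
the range of scheme variation. In the present setting the distance to the
limit and the ambiguity are related by
\begin{equation}
|\delta_*-\delta_N^{\rm opt}|=\frac{N}{2T^2}\,\Delta_N\,[1+o(1)] .
\end{equation}
Scheme variation thus underestimates this distance, but by a known factor.
The leading error can therefore be removed without knowing $R$. From
(\ref{B1}) and (\ref{parab}),
\begin{equation}
\delta_N(\lambda_N)-\frac N{4T^2}\big[\delta_N(\lambda_N+T)
+\delta_N(\lambda_N-T)-2\delta_N(\lambda_N)\big]=\delta_*+o(N^{-1/2}).
\end{equation}

Two limitations matter for phenomenology. First, $\delta_*$ is not the
principal value Borel sum. For the series (\ref{lb}) the latter contains in
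addition the integral of $Ff$ from $2$ to infinity, which by Watson's lemma
equals $(3Z/L)[1+O(1/L)]$ at large $L$. This term, of order
$\alpha_s\Lambda^4/m_\tau^4$, is RS independent and has to be treated together
with the power corrections. The agreement of $\delta_N$ and $\tilde\delta_N$
in our limit is accordingly not in conflict with \cite{HR,GHM}, where the
scheme is held fixed.

Second, the results are asymptotic in $N$, so we make no new fit of $\Lambda$
from the four known orders. For orientation only, (\ref{yN}) corresponds to
$\alpha_s=8\pi/[9(N+1+2c)]$. This is about $0.33$ at $N=6$, where the optimal
scale would be close to $m_\tau$.

To summarize, we have shown under assumption (H), and without any assumption
for the large-$\beta_0$ series, that the PMS choice of scale makes the
contour-improved predictions for $\delta_\tau$ converge to an RS independent
limit. The optimal coupling does not depend asymptotically on the expansion
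coefficients of the Adler function. Around it the ambiguity from all scheme
parameters falls like $N^{-3/2}$, and the optimized predictions for different
$\beta$ functions agree up to terms of order $N^{-5/2}$.

\section*{Appendix}

Here we prove (\ref{J1})--(\ref{J3}) and their fixed-order versions. To treat
both, suppose that $g(w)=O(|2-w|^{-\gamma})$ in the region of (H). The case
$\gamma=1$ is the Adler function. The case $\gamma=0$ applies when $g$ and $f$
are replaced by $Fg$ and $Ff$.

We have $J_1=g(0)$. For $1\le m\le N-1$ we write the Taylor coefficient in
(\ref{dn}) as a Cauchy integral, put $z=xp/v$, and eliminate $\lambda$ using
(\ref{Phi}) at $t=L$. This gives the exact formula
\begin{gather*}
J_{m+1}=\int_0^\infty d\pi(v)\oint d\nu(p)\,G(p,v),\qquad
d\pi=\frac{e^{-v}v^m}{m!}\,dv,\qquad
d\nu=\frac{m!\,e^p}{p^{m+1}}\,\frac{dp}{2\pi i},\\
G(p,v)=\exp\big\{xp\,[c\ln(xv)-L+\psi(x)-\psi(xp/v)]\big\}\,g(xp).
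\end{gather*}
Both measures have total mass one. The mean of $p$ is $m$ and the mean of $v$
is $m+1$. For any fixed $k$, the average of $(1+v/m)^k$ is $O(1)$ and the
average of $(v-m)^2(1+v/m)^k$ is $O(m)$.

{\em Choice of contour.} Let
\[
r_0=\min\big(m,\,(2-N^{-1/2})/x\big),\qquad r(v)=\min(r_0,\,v/q).
\]
If $r_0<m$, then $m\ge N/2$ and $m-r_0=O(\sqrt m)$. We integrate over the
boundary of the convex set $|p|\le r(v)$, ${\rm Re}\,p\ge-2m/5$. This boundary
consists of an arc and possibly a chord. On the set we have
$|xp|\le2-\epsilon$, ${\rm Re}\,xp\ge-0.85$ and $|xp/v|\le\varrho/N$, so $G$
is analytic in $p$ there.

For $v\le qr_0$ the quantity $|xp\ln(xv)|\le xv|\ln(xv)|/q$ is bounded. For
$v\ge qr_0$ it is at most $xr_0|\ln(xr_0)|+2|\ln(v/r_0)|$. Hence, everywhere
on the contour,
\begin{equation}
G=O\big(\epsilon^{-\gamma}(1+v/m)^{2c}\big).
\label{G}
\end{equation}

{\em Small contributions.} On the chord $|p|\ge2m/5$, and its length is at
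most $2m$. By Stirling's formula the total variation of $\nu$ on the chord is
$O(\sqrt m\,e^{m(\ln(5/2)-7/5)})$, which is exponentially small. For
$v<qr_0$, the arc contributes at most a constant times
\[
\epsilon^{-\gamma}\int_0^{qm}dv\,q^me^{(1/q-1)v}
=O\big(\epsilon^{-\gamma}e^{m(1-q+\ln q)}\big).
\]
This is exponentially small too, because $1-q+\ln q<0$.

{\em Proof of (\ref{J1}).} There remains the region $v\ge qr_0$,
$p=r_0e^{i\phi}$. Since $r_0-m-m\ln(r_0/m)=O(1)$, we have there
\begin{equation}
|d\nu|\le{\rm const}\cdot\sqrt m\;e^{-r_0(1-\cos\phi)}\,d\phi .
\label{nu}
\end{equation}
The total variation of $\nu$ is therefore bounded, and (\ref{G}) gives
$J_{m+1}=O(\epsilon^{-\gamma})$.

{\em Proof of (\ref{J2}).} Let $m=N-1$ and $u\le2-N^{-1/2}$, so that $r_0=m$.
By (\ref{disc}), dropping $\psi$ from $G$ changes $J_N$ by
$O(\epsilon^{-\gamma}/N)$. Call the resulting function $G_0$.

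Cauchy's inequality, on circles of radius $\epsilon/50$, gives
$g^{(j)}(xp)=O(\epsilon^{-\gamma-j})$ on the convex set. Derivatives of the
exponential bring down factors $mx\ln(xv)$ and $xp\,m/v$, and $mx\ln(mx)$ is
bounded. For $v\ge qm$ the first and second derivatives of $G_0$ with respect
to $p/m$ and $v/m$ are therefore $O(\epsilon^{-\gamma-2}(1+v/m)^{2c+1})$.

Expand $G_0$ to first order about $p=v=m$. Up to exponentially small terms,
the term linear in $p-m$ integrates to zero, and the term linear in $v-m$ gives
$O(\epsilon^{-\gamma-2}/N)$. By (\ref{nu}), $\int|p-m|^2|d\nu|=O(m)$, so the
remainder also gives $O(\epsilon^{-\gamma-2}/N)$. Finally $G_0(m,m)=f(u-x)$,
and this differs from $f(u)$ by $O(x\epsilon^{-\gamma-1}(1+|\ln u|))$. Since
$x=u/N$, we conclude that
\[
J_N=f(u)+O(N^{-1}\epsilon^{-\gamma-2}).
\]

{\em Proof of (\ref{J3}).} Let $m=N-1$ and $|\xi|\le M$. Put
$\phi=\sigma/\sqrt N$ and $xp=2(1-\omega/\sqrt N)$. For bounded $\sigma$ and
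bounded $(v-m)/\sqrt m$ we have, uniformly,
\[
\omega\to\max(-\xi,\tfrac12)-i\sigma,\qquad
d\nu\to e^{(\omega+\xi)^2/2}\frac{d\sigma}{\sqrt{2\pi}},\qquad xv\to2 .
\]
For $\gamma=1$, assumption (H) gives $G/\sqrt N\to Z/(2\omega)$. The bounds
(\ref{G}) and (\ref{nu}) control the tails uniformly, so the limit may be taken
under the integral. Writing $1/\omega=\int_0^\infty e^{-\zeta\omega}d\zeta$
and doing the Gaussian integral, we find
\[
\frac{J_N}{\sqrt N}\to\frac Z2\int_{-\infty}^{\infty}
\frac{d\sigma}{\sqrt{2\pi}}\,\frac{e^{(\omega+\xi)^2/2}}{\omega}
=\frac Z2\int_0^\infty d\zeta\,e^{\xi\zeta-\zeta^2/2},
\]
which is (\ref{J3}). In the fixed-order case $G\to3Z$, and the same argument
gives $\tilde J_N\to3Z$.

As a check, take $B=1$ and $g=R/(2-u)$. Then
$d_N=R\,2^{-N}(N-1)!\sum_{k<N}(2\lambda)^k/k!$. At $x=2/N$ we have
$2\lambda=N-2L$, and the sum is asymptotic to $e^{2\lambda}/2$. Stirling's
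formula gives $J_N\simeq Z\sqrt{2\pi N}/4$, in agreement with (\ref{J3}) at
$\xi=0$.

\end{document}
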